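\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{mathptmx}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dbcat}{\mathsf{D}^{\mathsf b}}
\newcommand{\dsing}{\mathsf{D}_{\mathsf{sg}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\rmod}{\operatorname{mod}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Generators by prime avoidance]{Generators for module categories \\ by prime avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
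A theorem of Iyengar and Takahashi ties the regular loci of the integral quotients of a commutative Noetherian ring to generation in module, derived, and singularity categories. We give a short proof in which the generator is an explicit sum of cyclic modules. That it generates is deduced from prime avoidance, without resolutions or quotient categories.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a criterion for the finitely generated modules over a commutative Noetherian ring $R$ to be built from a single one. A module is a \emph{generator} of the category $\rmod R$ of such modules if it yields all of them by repeatedly taking direct summands and passing from two terms of a short exact sequence to the third. For triangulated categories one uses exact triangles instead; see~\ref{ss:generators}. The criterion is in terms of regular loci, $\Reg R$ being the set of primes at which $R$ is regular. It is due to Iyengar and Takahashi~\cite[Theorem~1.1]{IT}, and Section~\ref{sec:proof} contains a simpler proof of it.

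\begin{theorem}
\label{thm:main}
Let $R$ be a commutative Noetherian ring. If one of the following statements holds for every $\fp\in\Spec R$, then all of them do.
\begin{enumerate}[\quad\rm(1)]
\item Some nonempty open subset of $\Spec(R/\fp)$ lies in $\Reg(R/\fp)$.
\item $\Reg(R/\fp)$ is an open subset of $\Spec(R/\fp)$.
\item $\rmod(R/\fp)$ admits a generator.
\item $\dbcat(\rmod(R/\fp))$ admits a generator.
\item $\dsing(R/\fp)$ admits a generator.
\end{enumerate}
In that case each of $\rmod R$, $\dbcat(\rmod R)$, and $\dsing(R)$ admits a generator.
\end{theorem}

In this statement $\dbcat$ is the bounded derived category and $\dsing$ the singularity category. The substance of the theorem is that (1) provides a generator of $\rmod R$. The earlier proofs reduce to a domain, use that modules over a regular affine open subset have finite projective dimension, and lift this information to $R$. In \cite{IT} the lifting is done with annihilators of Ext modules and an exact sequence of syzygies taken from \cite{IT16}. Dey and Lank~\cite{DL}, who treat schemes, do it by comparing the thick subcategories of an abelian category with those of a Serre quotient. For derived categories there are similar inductive arguments, in \cite[Theorem~4.15]{ELS} and \cite[Proposition~3.9]{Lank}.

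The argument below needs neither projective dimensions nor a lifting step. Under (1), finitely many of the sets $\Reg(R/\fp)$ cover $\Spec R$, and \emph{the sum of the corresponding modules $R/\fp$ is a generator}. To obtain $R/\fq$ from it, for a prime $\fq$, one starts from a summand that is regular at $\fq$ and divides out regular parameters, chosen by prime avoidance. This is Proposition~\ref{prp:cover}. Its closest antecedents are results of Schoutens~\cite{Sch} and Takahashi~\cite{Tak}; see Remark~\ref{rem:credit}. The remaining implications are proved essentially as in \cite{IT}, and are included in full.

\section{Regular loci and thick subcategories}
\label{sec:proof}

From now on $R$ is a commutative Noetherian ring and modules are finitely generated. For an ideal $I$ we identify $\Spec(R/I)$ with the closed subset $V(I)$ of $\Spec R$. Thus $\fq\in\Reg(R/I)$ means that $\fq\supseteq I$ and the local ring $(R/I)_\fq$ is regular.

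\subsection{Generators}
\label{ss:generators}
A full subcategory of $\rmod R$ is \emph{thick} if it contains $0$, is closed under direct summands, and contains all three terms of a short exact sequence whenever it contains two. The same definition, with exact triangles, applies to triangulated categories. A \emph{generator} is an object that lies in no proper thick subcategory.

A complex is \emph{perfect} if it is isomorphic in $\dbcat(\rmod R)$ to a bounded complex of projective modules. Such complexes form a thick subcategory, and $\dsing(R)$ is the Verdier quotient by it. The complexes that vanish in $\dsing(R)$ are exactly the perfect ones.

A generator $G$ of $\rmod R$ also generates $\dbcat(\rmod R)$. Indeed, a thick subcategory of the latter that contains $G$ meets $\rmod R$ in a thick subcategory, so it contains all modules, and then all bounded complexes, by truncation. A generator of $\dbcat(\rmod R)$ generates $\dsing(R)$, since preimages of thick subcategories under the quotient functor are thick.

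\subsection{Three standard facts}
\label{ss:facts}
Apart from Nakayama's lemma, the construction of a generator uses only the following.
\begin{enumerate}[\quad\rm(a)]
\item A module $M$ has finitely many associated primes, and each prime in its support contains one of them. It has a finite filtration with factors of the form $R/\fp$, with $\fp$ in the support of $M$; see \cite[Theorems~6.4 and~6.5]{Mat}.
\item (Prime avoidance.) An ideal contained in a finite union of ideals, all but at most two of them prime, is contained in one of them; see \cite[Lemma~3.3]{Eis}.
\item A regular local ring $(Q,\fm)$ is a domain, and $Q/xQ$ is regular for $x\in\fm\setminus\fm^2$; see \cite[Theorems~14.2 and~14.3]{Mat}.
\end{enumerate}

\begin{proposition}
\label{prp:cover}
Let $\mcS$ be a thick subcategory of $\rmod R$. If the sets $\Reg(R/I)$ with $R/I\in\mcS$ cover $\Spec R$, then $\mcS=\rmod R$.
\end{proposition}

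\begin{proof}
By \ref{ss:facts}(a), it is enough to show that $R/\fq\in\mcS$ for every prime $\fq$. Suppose this fails, and let $\fq$ be maximal among the primes with $R/\fq\notin\mcS$. By \ref{ss:facts}(a) again,
\begin{equation}
\label{eq:above}
\text{$\mcS$ contains every module whose associated primes all strictly contain $\fq$.}
\tag{$*$}
\end{equation}
Choose $I$ maximal among the ideals with $R/I\in\mcS$ and $\fq\in\Reg(R/I)$, and set $A=R/I$.

\smallskip
\emph{Suppose $\fq A_\fq\ne0$.} By Nakayama's lemma, the preimage of $\fq^2A_\fq$ in $R$ does not contain $\fq$. Prime avoidance gives an $x\in\fq$ outside this preimage, and outside those associated primes of the $R$-module $A$ that do not contain $\fq$. Set $K=(0:_Ax)$. An associated prime of $K$ is associated to $A$ and contains $x$, so it contains $\fq$. It differs from $\fq$, because $x$ is nonzero in the domain $A_\fq$ and so $K_\fq=0$. Thus $K\in\mcS$ by \eqref{eq:above}. It follows that $\mcS$ contains $xA\cong A/K$, and hence $A/xA=R/(I+(x))$. But $I\subsetneq I+(x)\subseteq\fq$, and $A_\fq/xA_\fq$ is regular by \ref{ss:facts}(c). This contradicts the choice of $I$.

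\smallskip
\emph{Suppose $\fq A_\fq=0$.} Pick $s\in R\setminus\fq$ with $s\fq A=0$. As $s$ is a nonzerodivisor on $A/\fq A=R/\fq$, for $a\in A$ one has
\[
sa\in\fq A\iff a\in\fq A\iff sa=0.
\]
So $sA\cap\fq A=0$ and $sA\cong R/\fq$, and the inclusion $sA+\fq A\subseteq A$ gives an exact sequence
\[
0\lra (R/\fq)\oplus\fq A\lra A\lra R/(\fq+(s))\lra0.
\]
The middle term is in $\mcS$, and so is the right one, by \eqref{eq:above}. Therefore $R/\fq\in\mcS$, which contradicts the choice of $\fq$.
\end{proof}

Condition (1) of the theorem serves only to produce a finite cover.

\begin{lemma}
\label{lem:finite}
If $\Reg(R/\fp)$ contains a nonempty open subset of $V(\fp)$ for every prime $\fp$, then finitely many of the sets $\Reg(R/\fp)$ cover $\Spec R$.
\end{lemma}

\begin{proof}
Otherwise the Noetherian space $\Spec R$ has a minimal closed subset $Z$ not covered by finitely many of these sets. It is nonempty and is not a union of two smaller closed subsets, so $Z=V(\fp)$ for a prime $\fp$. Let $U\subseteq\Reg(R/\fp)$ be nonempty and open in $Z$. The smaller closed set $Z\setminus U$ has a finite cover, and adding $\Reg(R/\fp)$ gives one of $Z$, a contradiction.
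\end{proof}

The next lemma is from \cite{IT}, and is the only place where resolutions occur. It uses the theorem of Auslander, Buchsbaum, and Serre \cite[Theorem~2.2.7]{BH}: a Noetherian local ring is regular if and only if all its modules have finite projective dimension, if and only if its residue field does.

\begin{lemma}
\label{lem:open}
If $\dsing(R)$ admits a generator, then $\Reg R$ is open.
\end{lemma}

\begin{proof}
Represent the generator by a complex $G$ of finite free modules with $G_i=0$ for $i\ll0$, and let $C_n$ be the cokernel of $G_{n+1}\to G_n$. For all large $n$, the module $C_{n+1}$ is a syzygy of $C_n$, and $G$ is quasi-isomorphic to the bounded complex
\[
0\lra C_n\lra G_{n-1}\lra G_{n-2}\lra\cdots.
\]
Given $\fp\in\Reg R$, we can therefore fix such an $n$ with $(C_n)_\fp$ free. Being finitely presented, $C_n$ is then free at every prime $\fq$ in an open neighborhood of $\fp$. For these $\fq$ the complex $G_\fq$ is perfect. The kernel of the localization functor $\dsing(R)\to\dsing(R_\fq)$ is thus a thick subcategory containing $G$, so it contains $R/\fq$. This says that the residue field of $R_\fq$ has finite projective dimension, whence $\fq\in\Reg R$.
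\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each condition is understood to hold for all $\fp$.

Assume (1). Lemma~\ref{lem:finite} gives primes $\fp_1,\dots,\fp_n$ such that the sets $\Reg(R/\fp_i)$ cover $\Spec R$. By Proposition~\ref{prp:cover}, the module
\[
R/\fp_1\oplus\cdots\oplus R/\fp_n
\]
generates $\rmod R$, and by \ref{ss:generators} it generates $\dbcat(\rmod R)$ and $\dsing(R)$ as well. So (1) implies the final assertion. Since (1) is inherited by each ring $R/\fp$, it also implies (3).

The implications (3) $\Rightarrow$ (4) $\Rightarrow$ (5) were checked in \ref{ss:generators}, and Lemma~\ref{lem:open}, applied to $R/\fp$, gives (5) $\Rightarrow$ (2). Finally (2) $\Rightarrow$ (1), because $(R/\fp)_\fp$ is a field and so $\fp\in\Reg(R/\fp)$.
\end{proof}

Since the cover in Proposition~\ref{prp:cover} may be infinite, it also recovers the following known result, with no hypothesis on $R$.

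\begin{corollary}
\label{cor:singular}
A thick subcategory of $\rmod R$ that contains $R$, and contains $R/\fq$ for each prime $\fq\notin\Reg R$, is all of $\rmod R$.
\end{corollary}

\begin{proof}
Every prime $\fq$ outside $\Reg R$ lies in $\Reg(R/\fq)$, so Proposition~\ref{prp:cover} applies.
\end{proof}

\begin{remark}
\label{rem:credit}
Building all modules from the primes in the singular locus goes back to Schoutens~\cite{Sch}, who proved a quantitative form of Corollary~\ref{cor:singular} for rings of finite Krull dimension. Burke, Christensen, and Takahashi~\cite{BCT} sharpened his bound, and Takahashi~\cite[\S4]{Tak} treated arbitrary Noetherian rings by means of Koszul homology.

The devices used above are classical. Lemma~\ref{lem:finite} is the usual stratification by Noetherian induction, the reduction to the modules $R/\fq$ is the usual d\'evissage, and $x$ is chosen as in the construction of filter-regular sequences. Over local rings, Matsui and Murata~\cite{MM} also use prime avoidance to cut down modules within a subcategory. What shortens the proof here is that the quotient $R/I$ may vary with $\fq$ and need only be regular at that one prime. The generator can then be fixed in advance and tested one prime at a time, inside $\rmod R$.
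\end{remark}

\end{document}
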